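# A short proof that the Loy–Willis ideal is the unique maximal ideal of $\mathscr B(C[0,\omega_1])$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kania and Laustsen proved that the identity on $C[0,\omega_1]$ factors through an operator exactly when that operator lies outside the Loy–Willis ideal, which is therefore the unique maximal ideal. We give a self-contained proof of about one page. It rests on a single identity, checked on indicator functions of tails. The proof works for every uncountable regular cardinal and gives an explicit factorization with the best possible universal constant.

## 1. The theorem and its earlier proofs

Let $\Omega=\omega_1$. The only property of $\Omega$ that we use is that it is an uncountable regular cardinal, so any such cardinal may be substituted. Let $X=C[0,\Omega]$, over the real or complex field, and let $\mathscr B(X)$ be the algebra of bounded operators on $X$. Ideals are two-sided.

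By Rudin's theorem [9], every bounded functional on $X$ is uniquely an absolutely summable combination of point evaluations. Thus each $T\in\mathscr B(X)$ has a matrix with absolutely summable rows:
$$(Tf)(\beta)=\sum_{\gamma\le\Omega}T_{\beta,\gamma}f(\gamma).$$
Write $k_T(\beta)=T_{\beta,\Omega}$ for its final column, and put
$$\mathscr M=\{T\in\mathscr B(X): k_T\text{ is continuous at }\Omega\}.$$
Loy and Willis [8] showed that $\mathscr M$ is an ideal of codimension one. We do not assume this.

**Theorem.** *For every $T\in\mathscr B(X)$, the jump*
$$\chi(T)=k_T(\Omega)-\lim_{\beta\uparrow\Omega}k_T(\beta)$$
*exists, and the following hold.*

1. *The map $\chi$ is a unital algebra homomorphism with kernel $\mathscr M$.*
2. *For each $T$ there are $R,S\in\mathscr B(X)$ with $\|R\|\le1$, $\|S\|\le2$ and $STR=\chi(T)I$.*
3. *The identity factors through $T$ if and only if $T\notin\mathscr M$. Consequently, $\mathscr M$ is the unique maximal ideal of $\mathscr B(X)$.*

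Part 3 is the main result of Kania and Laustsen [6, Theorems 1.1 and 1.2], who also remark that it extends to other regular cardinals.

### Earlier proofs

I know of two published proofs.

The original proof [6] modifies $T$ five times, using two interlocking transfinite recursions and matrix computations. This yields a Fredholm operator, and the proof finishes by using that $X$ is isomorphic to its hyperplanes. It is still the proof cited in recent work such as [1].

The second and more conceptual proof is due to Kania, Koszmider and Laustsen [5, Theorem 1.4]. Its key step is the *club theorem* [5, Theorem 1.3]: for each operator $T$ on $C_0[0,\omega_1)$ there are a scalar $\lambda$ and a closed unbounded set (a *club*) on which $Tf=\lambda f$ for all $f$. They deduce this from a dichotomy: a weak\* compact subset of the dual is either uniformly Eberlein compact or contains a copy of $[0,\omega_1]$ of a special form. They transport $\mathscr M$ to $C_0[0,\omega_1)$ by an isomorphism and identify it with the kernel of $T\mapsto\lambda$. Kania and Kochanek [4, Theorem 3.1] adapt the club theorem to the long James space, using finitely supported approximations, the $\Delta$-system lemma and weak\* sequential compactness.

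The authors of [5] credit the main part of the club theorem to Alspach and Benyamini [3, p. 76], whose paper predates the definition of $\mathscr M$. My references to [3] rely on the accounts in [2] and [5].

### What is new

The contribution is the proof. The Lemma below is a form of the club theorem, stated directly on $C[0,\Omega]$, with the scalar specified in advance as the jump of the final column. In this form it can be verified by substituting the functions $\mathbf 1_{(\gamma,\Omega]}$.

This removes the dichotomy and the $\Delta$-system lemma. It also removes the change of space and the separate identification of $\mathscr M$. None of the matrix reductions or Fredholm theory of [6] is needed, and the Loy–Willis result follows from the same identity.

Two devices are borrowed. Taking closure points of a function on ordinals is standard; see [7] for a recent use with operators. The enumeration of a club and the retraction onto it appear in [3, Lemma 1.1] and [5, Section 2], and in similar form in [6].

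Section 4, which is not needed for the Theorem, shows that the constant $2$ is optimal. I have not seen this recorded, although uniform factorization through $T$ or $I-T$ is attributed to [3] in [2].

## 2. Three elementary facts

Let $\mathbf 1$ be the constant function $1$, and put $u_\gamma=\mathbf 1_{(\gamma,\Omega]}\in X$ for $\gamma<\Omega$. The following facts are standard, and we include their proofs for completeness.

**(A)** *The functions $\mathbf 1$ and $u_\gamma$, for $\gamma<\Omega$, span a dense subspace of $X$.*

Their span is a unital self-adjoint algebra that separates points, so the Stone–Weierstrass theorem applies.

**(B)** *Every continuous scalar function $h$ on $[0,\Omega)$ is eventually constant. Hence every $f\in X$ is constant on some $[\rho,\Omega]$ with $\rho<\Omega$.*

For each $n\ge1$ there is $\rho_n<\Omega$ such that $|h(\beta)-h(\rho_n)|\le1/n$ for all $\beta>\rho_n$. Otherwise we could choose $\beta_0<\beta_1<\cdots$ with $|h(\beta_{j+1})-h(\beta_j)|>1/n$, contradicting continuity at $\sup_j\beta_j<\Omega$. So $h$ is constant beyond $\sup_n\rho_n$.

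**(C)** *For any map $m:[0,\Omega)\to[0,\Omega)$, the set*
$$D_m=\{\delta<\Omega:\ \delta\text{ is a nonzero limit ordinal and }m(\alpha)<\delta\text{ for all }\alpha<\delta\}$$
*is a club. Finite intersections of such sets are again of this form.*

The set is clearly closed. Given $\beta_0<\Omega$, choose $\beta_{j+1}<\Omega$ above $\beta_j$ and above every $m(\alpha)$ with $\alpha<\beta_j$. Then $\sup_j\beta_j\in D_m$, so $D_m$ is unbounded. Finally, $D_m\cap D_{m'}=D_{\max(m,m')}$.

## 3. The proof

**Lemma.** *Let $T\in\mathscr B(X)$. Then $\chi(T)$ exists, and there is a map $m$ such that, for all sufficiently large $\delta\in D_m$,*
$$(Tf)(\delta)-(Tf)(\Omega)=\chi(T)\bigl(f(\delta)-f(\Omega)\bigr)\qquad\text{for all }f\in X.\tag{1}$$

*Proof.* Write $k=k_T$. Each row of the matrix has countable support. So for each fixed $\beta\le\Omega$,
$$(Tu_\gamma)(\beta)=k(\beta)\qquad\text{for all sufficiently large }\gamma<\Omega.\tag{2}$$
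By (B) and (2), for each $\alpha<\Omega$ we can choose $m(\alpha)<\Omega$ such that

- (i) $Tu_\alpha$ is constant on $[m(\alpha),\Omega]$;
- (ii) $(Tu_\gamma)(\alpha)=k(\alpha)$ whenever $m(\alpha)\le\gamma<\Omega$.

If $\delta\in D_m$ and $\delta\le\gamma<\Omega$, then (ii) gives $Tu_\gamma=k$ on $[0,\delta)$. These open intervals cover $[0,\Omega)$, so $k$ is continuous on $[0,\Omega)$. The equality therefore extends to the limit point $\delta$:
$$(Tu_\gamma)(\delta)=k(\delta)\qquad(\delta\in D_m,\ \delta\le\gamma<\Omega).\tag{3}$$
By (B), $k$ is eventually constant on $[0,\Omega)$, so $\chi(T)$ exists.

Using (B) and (2) again, take any $\delta\in D_m$ so large that

- $k(\delta)=k(\Omega)-\chi(T)$;
- $(T\mathbf 1)(\delta)=(T\mathbf 1)(\Omega)$;
- $(Tu_\gamma)(\Omega)=k(\Omega)$ whenever $\delta\le\gamma<\Omega$.

By (A), it suffices to check (1) for $f=\mathbf 1$ and $f=u_\gamma$. For $f=\mathbf 1$, both sides are $0$. For $f=u_\gamma$ with $\gamma<\delta$, both sides are $0$ by (i), since $m(\gamma)<\delta$. For $f=u_\gamma$ with $\gamma\ge\delta$, the left side is $k(\delta)-k(\Omega)=-\chi(T)$ by (3), and the right side is $\chi(T)(0-1)$. ∎

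*Proof of the Theorem.*

**Part 1.** By definition, $\chi$ is linear, its kernel is $\mathscr M$, and $\chi(I)=1$. Given $U,V\in\mathscr B(X)$, use (C) to choose $\delta<\Omega$ at which (1) holds for each of $U$, $V$ and $UV$. The nonzero functional $\varphi(f)=f(\delta)-f(\Omega)$ then satisfies
$$\chi(UV)\,\varphi=\varphi\circ U\circ V=\chi(U)\,\varphi\circ V=\chi(U)\chi(V)\,\varphi .$$
So $\chi$ is multiplicative.

**Part 2.** By the Lemma, there is a club $D$ such that $Tf-\chi(T)f$ is constant on $D\cup\{\Omega\}$ for every $f\in X$. Let $\rho=\min D$, and let
$$d:[0,\Omega]\to(D\setminus\{\rho\})\cup\{\Omega\}$$
be the increasing enumeration. It is continuous because its range is closed under suprema.

Put $r(\beta)=\min\{\xi:\beta\le d(\xi)\}$ for $\beta\le\Omega$, so that $r(d(\xi))=\xi$. The map $r$ is continuous, since $r^{-1}[0,\xi]=[0,d(\xi)]$ is clopen, and the sets $[0,\xi]$ and their complements generate the topology. Define
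$$Rf=u_\rho\cdot(f\circ r),\qquad Sg=g\circ d-g(\rho)\mathbf 1 .$$
Then $\|R\|\le1$ and $\|S\|\le2$. Since $(Rf)(d(\xi))=f(\xi)$ and $(Rf)(\rho)=0$, we have $SR=I$. Since $S$ annihilates every function that is constant on $D\cup\{\Omega\}$, we have $ST=\chi(T)S$. Hence $STR=\chi(T)I$.

**Part 3.** If $T\notin\mathscr M$, then Part 2 gives $I=(\chi(T)^{-1}S)TR$. Conversely, if $I=UTV$, then $1=\chi(U)\chi(T)\chi(V)$, so $T\notin\mathscr M$. An ideal that is not contained in $\mathscr M$ therefore contains $I$. As $\mathscr M$ is a proper ideal, it is the unique maximal ideal. ∎

## 4. The constant is optimal

For $T\notin\mathscr M$, let $c(T)=\inf\{\|S\|\|R\|:STR=I\}$.

**Proposition.** *For every $T\notin\mathscr M$, we have $\operatorname{dist}(T,\mathscr M)=|\chi(T)|$ and*
$$\frac1{|\chi(T)|}\le c(T)\le\frac2{|\chi(T)|}.$$
*Neither constant can be improved.*

*Proof.* For every $U\in\mathscr B(X)$, identity (1) shows that $\chi(U)$ is an eigenvalue of $U^*$, so $|\chi(U)|\le\|U\|$. Together with $T-\chi(T)I\in\mathscr M$, this gives the distance formula. Together with multiplicativity, it gives the lower bound, which is attained at $T=I$. The upper bound follows from Part 2.

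To show that $2$ is optimal, we first prove that
$$\|U\|\ge|2\chi(U)-(U\mathbf 1)(\Omega)|\qquad(U\in\mathscr B(X)).\tag{4}$$
By (2) and the Lemma, choose $\gamma<\delta<\Omega$ such that $(Uu_\gamma)(\Omega)=(Uu_\delta)(\Omega)$ and (1) holds for $U$ at $\delta$. The function $f=\mathbf 1-2(u_\gamma-u_\delta)$ has norm one and satisfies
$$f(\delta)=-1,\qquad f(\Omega)=1,\qquad (Uf)(\Omega)=(U\mathbf 1)(\Omega).$$
So (1) gives $(Uf)(\delta)=(U\mathbf 1)(\Omega)-2\chi(U)$, which proves (4).

Now let $T_nf=f+nf(\Omega)\mathbf 1$ for $n\ge1$, so that $\chi(T_n)=1$. We claim that $ST_nR=I$ implies $\|S\|\|R\|\ge2-\sqrt{3/n}$. We may assume that $\|S\|\|R\|\le2$. After multiplying $S$ and $R$ by reciprocal scalars, we may also assume that $\chi(S)=\chi(R)=1$. In particular, both norms are at least $1$.

Put $s=(S\mathbf 1)(\Omega)$ and $t=(R\mathbf 1)(\Omega)$. Evaluating $ST_nR\mathbf 1=\mathbf 1$ at $\Omega$ gives
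$$1=(SR\mathbf 1)(\Omega)+nst.$$
Hence $|st|\le3/n$, so one of $|s|$ and $|t|$ is at most $\sqrt{3/n}$. By (4), the corresponding operator has norm at least $2-\sqrt{3/n}$, which proves the claim. Thus $c(T_n)\to2$. ∎
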